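\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[Duality with convex interaction]{Duality of real and quaternionic random matrices with convex interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

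\begin{abstract}
We prove that the duality $N\to-2N$ between real and quaternionic Gaussian matrices persists under an arbitrary convex polynomial interaction. The free energies and the cumulants of traces of the two models have the same expansion to all orders, in powers of $1/N$ and of $-1/(2N)$ respectively. After optimal truncation the error is exponentially small in $N$. Neither small coupling nor strong convexity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Orthogonal and symplectic averages have long been known to be related by a change of sign of the dimension. For random matrices the rule is $N\to-2N$. It was found for the moments of one Wishart matrix in \cite{HSS} and of one Gaussian self-adjoint matrix in \cite{MW}. Bryc and Pierce \cite{BP} proved it for several independent matrices of either kind. They suggested that partition functions should obey the same rule, and left the extension to more general functions open. Redelmeier \cite{Red} extended the quaternionic expansion to other independent invariant ensembles, and \cite{GK} gives the duality for tensor models as an identity of perturbation series. For smooth functions of polynomials in independent Gaussian matrices the duality enters the expansions of \cite{CGH}. Products of such traces, and formal matrix integrals, are treated in \cite{CN}.

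For interacting matrices the averages are no longer polynomials in $1/N$, and the main difficulty is to show that they have expansions at all. The one-matrix case is well understood \cite{BG1,BG2}. For several complex Hermitian matrices, expansions to all orders are known near a quadratic potential \cite{MS,PS}, and some low temperature models are studied in \cite{GMS}. The closest result is due to Jekel, Nikitopoulos and Parraud \cite{JNP}. They reach order $k$ for smooth potentials whose second derivative is within $O(1/k)$ of the identity, and they note that a condition independent of $k$ seems out of reach of their method.

Our aim is to prove the duality for every polynomial potential whose trace is convex and whose matrix integral converges. Put $\hbar=1/N$ for real matrices and $\hbar=-1/(2N)$ for quaternionic ones. Theorem \ref{T main} shows that the normalized free energy, and each normalized cumulant of traces, equals
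\[
\sum_{k<K}a_k\hbar^k+O\big(C^KK!\,|\hbar|^K\big)
\]
uniformly in $K$ and $N$, with the same $a_k$ in both cases. The $a_k$ are analytic continuations of generating functions of M\"obius graphs, and the factor $K!$ cannot be improved. The quadratic potential gives back the dualities of \cite{BP}.

As in \cite{GS,JNP}, we write the interacting matrices as functions of a Brownian motion by means of the Langevin equation. We solve that equation in an algebra of Wick products whose multiplication table is the same for both fields. This requires a bound on the sum over non-planar graphs, and a proof that convexity alone forces the planar solution to have rapidly decaying Wick coefficients.

Section \ref{S2} collects facts on Gaussian and log-concave matrices. Section \ref{S3} describes Wick products by M\"obius graphs and bounds them. Section \ref{S4} treats the Langevin equation. Section \ref{S5} proves the duality and applies it to the Wigner and Laguerre families.

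We do not consider complex matrices, general $\beta$, or the non-polynomial potentials and test functions allowed in \cite{JNP}.

\section{Moments of real and quaternionic matrices}\label{S2}

\subsection{Gaussian matrices}
Let $\FF$ be $\RR$ or $\HH$, with $\hbar$ as above. For $A\in M_N(\FF)$ put $\tr A=N^{-1}\Re\sum_jA_{jj}$. The space $M_N(\FF)^s$ has real dimension $s\hbar^{-2}$. We give it the inner product $\langle X,Y\rangle=\sum_i\tr X_i^*Y_i$, with norm $\|\cdot\|$. The operator norm is $\|\cdot\|_\infty$. The constants $C,c>0$ may change from line to line.

A standard Gaussian matrix $G$ has density proportional to $\exp(-\frac12\hbar^{-2}\tr G^*G)$. Its entries $z$ are independent and satisfy $\E zu\bar z=\Re(u)/N$ and $\E zuz=\hbar\bar u$ for $u\in\FF$; see \cite[Section 2]{BP}. Hence
\[
\E\,GAG^*=\tr A,\qquad \E\,GAG=\hbar A^*,\qquad \E\,\tr(GA)\,G=\hbar^2A^* .
\]
Let $B_1,\dots,B_s$ be independent two-sided matrix Brownian motions whose unit increments are standard Gaussian. For $f\in\hh=L^2(\RR;\RR^{2s})$ put
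\[
\xi(f)=\sum_{i=1}^s\int (f_i\,dB_i+f_{s+i}\,dB_i^*).
\]
Then $\xi(f)^*=\xi(\bar f)$, where $\bar f$ is $f$ with its two halves exchanged, and
\begin{equation}\label{rules}
\begin{aligned}
\E\,\xi(f)A\,\xi(f')&=\langle\bar f,f'\rangle\tr A+\hbar\langle f,f'\rangle A^*,\\
\E\,\tr(\xi(f)A)\,\xi(f')&=\hbar^2\big(\langle\bar f,f'\rangle A+\langle f,f'\rangle A^*\big).
\end{aligned}
\end{equation}
These rules involve $\FF$ and $N$ only through $\hbar$.

The Wick product of $n$ centered jointly Gaussian variables is the projection of their product on the $n$-th Wiener chaos. For matrices we apply it to the real coordinates.

\begin{theoremA}[{\cite[Theorem 3.15]{Jan}}]\label{TA}
The product of two Wick products is a sum over the partial pairings of the variables of the first with those of the second. Each term is the product of the covariances of the pairs times the Wick product of the unpaired variables.
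\end{theoremA}

\subsection{Convex potentials}
Polynomials have real coefficients and are in noncommuting variables $x_1,\dots,x_s,x_1^*,\dots,x_s^*$. A polynomial $V$ is a \emph{convex potential} if, for every $N$, the function $\tr V$ is convex on $M_N(\RR)^s$ and $e^{-\tr V}$ is integrable there. We fix such a $V$. For $0\le g\le1$ put
\[
V_0=\tfrac12\sum_i x_i^*x_i,\qquad W=V-V_0,\qquad V_g=V_0+gW .
\]
Let $\E_g$ be the expectation under the law
\begin{equation}\label{gibbs}
\mu_g(dX)=\mathcal Z_N(g)^{-1}\exp\big(-\hbar^{-2}\tr V_g(X)\big)\,dX\quad\text{on }M_N(\FF)^s .
\end{equation}
The gradient $\nabla V_g$ of $\tr V_g$ is an $s$-tuple of polynomials that does not depend on $\FF$ or $N$. Its derivative at $X$ is denoted by $H_g(X)$. The embedding $M_N(\HH)\subset M_{4N}(\RR)$ preserves $\tr$ and $*$, so $H_g\ge1-g$ over both fields.

\begin{theoremA}[Pr\'ekopa \cite{Pre}, Borell \cite{Bor}]\label{TB}
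Marginals of a log-concave density are log-concave. If $X$ has a log-concave density, then $\E|X|^p\le C_p(\E|X|)^p$ for every norm $|\cdot|$ and every $p\ge1$.
\end{theoremA}

\begin{lemma}\label{L moments}
Uniformly in $g$ and $N$, we have $\E_g\tr|X_i\pm X_i^*|\le C$ and $\E_g\|X\|_\infty^p\le C_pN^p$.
\end{lemma}

\begin{proof}
Put $Y=X_i\pm X_i^*$. We claim that $\tr V_g(X)\ge c\tr|Y|-C$. On $M_2(\RR)^s$ this holds because a convex function with integrable exponential grows at least linearly. For real matrices of even size, choose a basis in which $Y$ is block diagonal with $2\times2$ blocks. Averaging over conjugations by block signs removes the off-diagonal blocks of $X$ and does not increase $\tr V_g$, which proves the claim. Odd sizes follow by considering $X\oplus X$, and quaternions by the embedding. In particular \eqref{gibbs} is well defined.

Convexity gives $\tr V_g(X)\le\tr V_g(0)+\langle\nabla V_g(X),X\rangle$, and the last term has mean $s$ by integration by parts. This proves the first bound. The second follows from $\|Y\|_\infty\le N\tr|Y|$ and Theorem \ref{TB}.
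\end{proof}

\section{M\"obius graphs and Wick products}\label{S3}

\subsection{M\"obius graphs}
A M\"obius graph is a ribbon graph whose ribbons may be twisted. Its faces are its boundary components. With $v$ vertices, $p$ ribbons and $f$ faces, its Euler characteristic is $\chi=v-p+f$.

A \emph{shape} is a finite sequence $\sigma=(n_0;l_1,l_2,\dots)$ with $n_0\ge0$ and $l_i\ge1$. Its degree is $n=n_0+\sum l_i$. To a tensor $f_1\otimes\dots\otimes f_n$ of \emph{letters} $f_j\in\hh$ we assign the Wick ordered version of
\[
\xi(f_1)\cdots\xi(f_{n_0})\,\tr\big(\xi(f_{n_0+1})\cdots\xi(f_{n_0+l_1})\big)\tr(\cdots)\cdots .
\]
The part outside the traces is the \emph{open word}. The assignment extends continuously to the Hilbert tensor power $\hh^{\otimes n}$. A \emph{formal element} is a finite family $a=(a_\sigma)$ of such tensors, and $I(a)$ is the sum of the corresponding random matrices. The element $a^*$ is obtained by reversing the open word and barring its letters, and $\tr a$ by closing the open word into a trace. If $a_\emptyset$ is the coefficient of degree zero, then $\E\tr I(a)=a_\emptyset$.

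To multiply elements of shapes $\sigma$ and $\sigma'$, draw each trace as a vertex. Draw the two open words, concatenated, as one further vertex with a mark where its ends meet. A graph $\Gamma$ joins some letters of $\sigma$ to letters of $\sigma'$ by twisted or untwisted ribbons. The unpaired letters along the faces of $\Gamma$ form a new shape $\sigma_\Gamma$, whose open word lies on the marked face.

Attach the ribbons one at a time. By \eqref{rules}, a new ribbon does one of three things:
\begin{itemize}
\item it \emph{splits} a face in two, with factor $1$;
\item it \emph{flips} part of a face, with factor $\hbar$;
\item it \emph{merges} two faces, with factor $\hbar^2$.
\end{itemize}
The total power of $\hbar$ is therefore $e(\Gamma)=p+v-f$, in whatever order the ribbons are attached. By Theorem \ref{TA},
\begin{equation}\label{star}
I(a)I(b)=I(a\star b),\qquad a\star b=\sum_\Gamma\hbar^{e(\Gamma)}\,a\otimes_\Gamma b .
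\end{equation}
Here $a_\sigma\otimes_\Gamma b_{\sigma'}$ is the contraction along the ribbons, with the remaining letters rearranged into the shape $\sigma_\Gamma$. Its norm is at most $\|a_\sigma\|\|b_{\sigma'}\|$. We list first the untouched traces of $a$, then those of $b$, and then the new traces, written in any fixed way that depends only on $\Gamma$. Longer products are bracketed from the left. All operations, including $*$, are extended complex-linearly to complex tensors, and \eqref{star} defines $\star$ for complex $\hbar$.

The same rules give the Gaussian formula of \cite{BP}. For words $Q_1,\dots,Q_v$, let $\calM_\chi(Q_1,\dots,Q_v)$ count the connected M\"obius graphs of Euler characteristic $\chi$ whose vertices carry these words and in which every letter is paired. Untwisted ribbons join $x_i$ to $x_i^*$, and twisted ribbons join equal letters. Extend $\calM_\chi$ multilinearly. Then the joint cumulants at $g=0$ are
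\begin{equation}\label{gauss}
\cum_0(\tr Q_1,\dots,\tr Q_v)=\sum_{\chi\le2}\hbar^{2v-\chi}\calM_\chi(Q_1,\dots,Q_v).
\end{equation}

\subsection{A bound for the sum over graphs}
Call $\Gamma$ \emph{principal} if, for some $p\ge0$, it consists of $p$ nested untwisted ribbons joining the last $p$ letters of the first open word to the first $p$ letters of the second. Let $a\circ b$ be the part of \eqref{star} that comes from principal graphs. This product is associative and does not depend on $\hbar$. For $0<\tau<1$ and $\eta>0$ put
\[
\theta_l=\eta+\eta^{1/4}\tau^{3l}\quad(l\ge1),\qquad\theta(\sigma)=\prod_i\theta_{l_i}.
\]

\begin{lemma}\label{L graphs}
There is $L=L(\tau)$ such that, for all small $\eta$ and all shapes $\sigma,\sigma'$ of degrees $n,n'$,
\[
\sum_{\Gamma\ \mathrm{not\ principal}}\tau^{5p(\Gamma)}\eta^{e(\Gamma)}\theta(\sigma_\Gamma)
\le L(\eta^{1/4}+\eta nn')\,e^{L\eta nn'}\,\theta(\sigma)\theta(\sigma').
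\]
\end{lemma}

\begin{proof}
Give a face with $j$ unpaired letters the \emph{price} $\theta_j$, where $\theta_0=1$. The marked face is regarded as having $j=\infty$, with price $\eta$. We attach the ribbons at the open word of $\sigma$ first, and then at its traces one at a time, following the product of the prices.

\emph{Step 1: a string of letters.} Suppose that a face reads $\bullet\,y_k\cdots y_1\cdots$, where $\bullet$ is a chosen point and $y_1,\dots,y_k$ are letters of $\sigma$. In this order, each $y_i$ is either skipped or paired with a letter of $\sigma'$. The face containing $\bullet$ is called active and carries no price. Put $\epsilon_0=1$, $\epsilon_\infty=0$, and $\epsilon_j=\eta^{1/4}\tau^j$ otherwise. We assume only that the other faces have price at least $\eta$, and that a face split off with $j$ letters has price at most $\eta+\epsilon_j$.

Weigh a ribbon by $\tau$, times its power of $\eta$, times the factor by which the product of the prices changes. A partner on another face gives two merges, each of weight at most $\tau\eta$. A partner on the active face gives a flip of weight $\tau\eta$ and a split of weight at most $\tau(\eta+\epsilon_j)$. Different partners give different finite values of $j$, and $j\ge d$ if the preceding $d$ letters were skipped. So the total weight of pairing the current letter is at most $\tau(2\eta n'+\sum_{j\ge d}\epsilon_j)$.

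Put $\tau'=\tau\sum_j(j+1)\epsilon_j=\tau+O(\eta^{1/4})<1$, and expand the product of these bounds. If $i$ ribbons take the term $2\eta n'$, their places can be chosen in $\binom ki$ ways. Each of the $i+1$ runs of other ribbons contributes at most $(1-\tau')^{-1}$. The total weight is thus at most
\begin{equation}\label{sweep}
\frac1{1-\tau'}\Big(1+\frac{2\eta n'}{1-\tau'}\Big)^k\le Ce^{C\eta kn'}.
\end{equation}

\emph{Step 2: the open word.} Apply Step 1 with $\bullet$ the mark. The principal graphs correspond to the terms that use only $\epsilon_0$, and these sum to $(1-\tau)^{-1}$ in the majorant \eqref{sweep}. The other graphs have total weight at most $C(\eta^{1/4}+\eta n_0n')e^{C\eta n_0n'}$.

\emph{Step 3: a trace $T$ of length $l$.} We show that the ways of attaching at least one ribbon to $T$ have total weight at most $C\eta ln'e^{C\eta ln'}$. Each new face contains an arc of $T$ that begins just after a paired letter. Expand the product of the prices of the new faces. Either some nonempty face takes the term $\eta$, or all nonempty faces take the term $\eta^{1/4}\tau^{3j}$.

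In the first case put $\bullet$ on that face, just after a paired letter $y_1$ of $T$. There are at most $2ln'$ choices for $y_1$ and its ribbon. This ribbon is a merge, with factor $\eta^2$, and it removes two prices that are each at least $\eta$. The active face finally receives the price $\eta$. Now \eqref{sweep} gives the required bound.

In the second case the marked face is not touched. The inequality between weighted arithmetic and geometric means gives $\theta_j\ge\eta^{1/2}\tau^{2j}$. If $T$ carries $p$ ribbons, the old faces involved, including $T$, have $2p$ more letters than the new ones. Cancelling $\tau^2$ for each letter, we may give each old face the price $\eta^{1/2}$, each new nonempty face the price $\eta+\epsilon_j$, and each ribbon the factor $\tau^5\tau^{-4}=\tau$. Put $\bullet$ just after any paired letter. The first ribbon has at most $2ln'$ choices, each of weight at most $\eta^2/\eta$. The final price of the active face is at most $1$, and \eqref{sweep} applies again.

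Finally, $1+xe^x\le e^{2x}$. So the graphs that touch at least one trace of $\sigma$ have total weight at most $C\eta nn'e^{C\eta nn'}$. Together with Step 2 this proves the lemma.
\end{proof}

Given $\rho>1$, take $\tau=\rho^{-1/10}$, $L=L(\tau)$ and $0<\kappa\le(\log\rho)/(8L)$. For $\varrho\in\{\rho,\sqrt\rho\}$ define
\[
\|a\|_\varrho=\sum_\sigma(1+n)\,\varrho^{\,n}e^{-L\eta n^2}\theta(\sigma)\,\|a_\sigma\|,\qquad n=\deg\sigma .
\]

\begin{theorem}\label{T product}
If $\eta$ is small, $|\hbar|\le\eta$ and $\deg a+\deg b\le\kappa/\eta$, then
\[
\|a\circ b\|_\varrho\le2\|a\|_\varrho\|b\|_\varrho,\qquad
\|a\star b-a\circ b\|_\varrho\le2L(\eta^{1/4}+\kappa)\|a\|_\varrho\|b\|_\varrho .
\]
Moreover $\|a^*\|_\varrho=\|a\|_\varrho$ and $|a_\emptyset|\le\|\tr a\|_\varrho\le\|a\|_\varrho$.
\end{theorem}

\begin{proof}
It suffices to consider single shapes, of degrees $n,n'$. Put $w(n)=\varrho^ne^{-L\eta n^2}$. Since $\varrho^{-2}e^{4L\kappa}\le\tau^5$,
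\[
w(n+n'-2p)\le\tau^{5p}e^{-2L\eta nn'}w(n)w(n').
\]
Also $1+n+n'\le2(1+n)(1+n')/(1+\min(n,n'))$. There are at most $1+\min(n,n')$ principal graphs, which gives the first inequality. The second follows from Lemma \ref{L graphs} and $\eta\max(n,n')\le\kappa$. The last statements hold because $\theta_l\le1$.
\end{proof}

\subsection{The planar product}
Elements without traces lie in the Fock space $\calF=\bigoplus_n\hh^{\otimes n}$, where we write $ab$ for $a\circ b$. This is Voiculescu's model of a free circular system \cite{VDN}. The functional $\varphi(a)=a_\emptyset$ is a faithful trace, and $\|a\|^2=\varphi(a^*a)$ for real $a$. The norm $\|a\|_\infty$ of multiplication by $a$ satisfies the Haagerup--Bo\.zejko inequality $\|a\|_\infty\le\sum_n(1+n)\|a_n\|$; see \cite{BS}.

Call $a$ \emph{smooth} if $\sum_n(1+n)^k\|a_n\|<\infty$ for all $k$. Smooth elements form an algebra. The first inequality of Theorem \ref{T product} holds on $\calF$ for the weight $(1+n)\rho^n$, for any $\rho\ge1$ and with no restriction on degrees.

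At $\hbar=0$ only splits occur, so a nonempty trace can never disappear. Hence, for real $Y\in\calF^s$ of finite degree,
\begin{equation}\label{limit}
\lim_{N\to\infty}\E\prod_i\tr P_i(I(Y))=\prod_i\varphi(P_i(Y)).
\end{equation}
By \eqref{limit} and density, $H_g(X)$ is a nonnegative symmetric operator on $\calF^s$ for every real smooth $X$. Its norm is bounded in terms of $\|X\|_\infty$. All this remains true if we enlarge $\hh$ by \emph{auxiliary} letters, which correspond to further independent Brownian motions.

\section{The Langevin equation}\label{S4}

\subsection{Planar solutions and contraction}
Let $T_t$ shift all letters forward in time by $t$. A formal element is \emph{adapted} if its letters are supported in $(-\infty,0]$. On adapted elements $T_{-t}=e^{-tA}$, $t\ge0$, is a semigroup of isometries that preserves shapes. Put
\[
\calG=(1+A)^{-1}=\int_0^\infty e^{-t}T_{-t}\,dt,\qquad Z=\sqrt2\int_{-\infty}^0e^t\,dB(t),
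\]
where increments of $B=(B_1,\dots,B_s)$ are regarded as elements of degree one. A \emph{planar solution at $g$} is a real, smooth, adapted $X\in\calF^s$ such that
\[
X=Z+\calG\big(X-\nabla V_g(X)\big).
\]
Then $X(t)=T_tX$ satisfies
\begin{equation}\label{SDE}
X(t')-X(t)=\sqrt2\,(B(t')-B(t))-\int_t^{t'}\nabla V_g(X(u))\,du .
\end{equation}

The Hessian may have a kernel. The next lemma shows that the noise removes it on average.

\begin{lemma}\label{L coercive}
For every $R$ there is $c>0$ with the following property. Let $Y(t)$, $0\le t\le1$, be real and smooth, and suppose that $Y(t)$ contains no letters of $\hh$ later than time $t$. Suppose also that
\[
\|Y(t)\|_\infty\le R,\qquad\|Y(t')-Y(t)-\sqrt2(B(t')-B(t))\|_\infty\le R|t'-t|.
\]
If $y\in\calF^s$ contains no letters of $\hh$ later than time $0$, then for all $g\in[0,1]$,
\[
\int_0^1\langle H_g(Y(t))y,y\rangle\,dt\ge c\|y\|^2 .
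\]
Auxiliary letters are allowed in $Y$ and $y$.
\end{lemma}

\begin{proof}
Since $H_g=1-g+gH_1$, we may take $g=1$. Suppose that the integral tends to zero along a sequence of examples with $\|y\|=1$. Let $G_1,G_2,\dots$ be unit increments of new auxiliary Brownian $s$-tuples. Put
\[
Q_0(x)=H_1(x)y,\qquad Q_j(x)=D^jQ_0(x)[G_1,\dots,G_j].
\]
We claim that $\sup_t\|Q_j(Y(t))\|\to0$ for each $j$. All these functions of $t$ are uniformly H\"older continuous. So the case $j=0$ follows from $\|H_1y\|^2\le C\langle H_1y,y\rangle$. Next,
\[
Q_j(Y(t+\delta))-Q_j(Y(t))=\sqrt2\,DQ_j(Y(t))[B(t+\delta)-B(t)]+O(\delta).
\]
The letters of the increment are orthogonal to all other letters present, so the main term has norm $\sqrt{2\delta}\,\|Q_{j+1}(Y(t))\|$. Passing to the limit along the sequence, and then letting $\delta\to0$, proves the claim for $j+1$.

Write $y=v+y^++y^-$, where $v\in\RR^s$ is the part of degree zero and $(y^\pm)^*=\pm y^\pm$. The three parts are orthogonal. Summing over words $w,w'$, we have
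\[
Q_0(x)=\sum_w (M_wv)\,w(x)+\sum_{w,w'}w(x)\big(M^+_{w,w'}y^++M^-_{w,w'}y^-\big)w'(x),
\]
with real $s\times s$ matrices $M_w$ and $M^\pm_{w,w'}$ that depend only on $V$. Suppose that the coefficients of degree greater than $j$ in $x$ tend to zero. Then $Q_j(Y(0))$ equals, up to $o(1)$, the $j$-th derivative of the part of degree $j$. In each term of that derivative every $G_i$ occurs once, so the terms are mutually orthogonal tensor products. Hence the coefficients of degree $j$ tend to zero too. By downward induction, $M_wv\to0$ and $M^\pm_{w,w'}y^\pm\to0$ for all $w,w'$.

If $u\in\RR^s$ is killed by all $M_w$, or by all $M^+_{w,w'}$, then $\tr V$ is affine along the line of scalar matrices $tu$. If $u$ is killed by all $M^-_{w,w'}$, then $\tr V$ is affine along $tu\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In each case $u=0$, because $\tr V$ tends to infinity. Thus $v$, $y^+$ and $y^-$ tend to zero, a contradiction.
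\end{proof}

We use the lemma through the following fact. If $\dot y=-K(t)y$ with $0\le K(t)\le C$, then
\begin{equation}\label{contract}
\int_0^1\langle K(t)y(0),y(0)\rangle\,dt\ge c\|y(0)\|^2\quad\Longrightarrow\quad\|y(1)\|\le(1-c')\|y(0)\|,
\end{equation}
where $c'>0$ depends only on $c$ and $C$. Indeed, put $\Delta=\int_0^1\langle Ky,y\rangle\,dt=\frac12(\|y(0)\|^2-\|y(1)\|^2)$. Then $\|y(t)-y(0)\|^2\le C\Delta$, so the integral in \eqref{contract} is at most $2(1+C^2)\Delta$.

\subsection{From planar solutions to matrices}

\begin{proposition}\label{P newton}
Let $X$ be a planar solution at $g_0\in[0,1]$, with $\sum_n(1+n)^k\|X_n\|\le C_k$ for all $k$. There is $\delta>0$, depending only on $V$ and $(C_k)$, such that the following hold. Let $\Phi=\prod_i\tr P_i$, where the $P_i$ are polynomials.
\begin{enumerate}
\item[(a)] There is a planar solution at every $g\in[0,1]$ with $|g-g_0|<\delta$.
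\item[(b)] For all large integers $M$ there are functions $\phi_M(g,\hbar)$, holomorphic and uniformly bounded on $\{|g-g_0|<\delta,\ |\hbar|<1/M\}$, such that over both fields
\[
|\E_g\Phi-\phi_M(g,\hbar)|\le CN^Ce^{-cM}
\]
whenever $g\in[0,1]$, $|g-g_0|\le\delta/2$ and $|\hbar|<1/M$.
\item[(c)] $\E_{g_0}\Phi\to\prod_i\varphi(P_i(X))$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the linearized equation.} Fix a list $\mathbf l$ of trace lengths. The adapted tuples with shapes $(n_0;\mathbf l)$, $n_0\ge0$, form a Hilbert space, and $H=H_{g_0}(X)$ acts on their open words. Let $\Pi$ be the projection on degrees at most $q$, where $q\le\infty$. On the range of $\Pi$,
\[
e^{-t(A+\Pi H\Pi)}y=T_{-t}y(t),\qquad\dot y(t)=-\Pi H_{g_0}(X(t))\Pi\,y(t),\quad y(0)=y.
\]
The inequality of Lemma \ref{L coercive} survives tensoring with the Hilbert space of the traces. By \eqref{contract} this semigroup decays exponentially. So $\|(A+\Pi H\Pi)^{-1}\|\le C$, uniformly in $\mathbf l$ and $q$.

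Let $Y$ be the part of $X$ of degree at most $m$, and put $H'=H_{g_0}(Y)$. Then $\|H'-H\|\le C/m$, and $H'$ changes degrees by at most $Cm$. We follow Combes and Thomas \cite{CT} and conjugate by the multiplier $\exp(\pm2m^{-3}\min(n,n_1))$, where $n$ is the degree and $n_1$ is arbitrary. This leaves $A$ unchanged. It changes each of the $O(m)$ diagonals of $H'$ by $O(m^{-2})$. For large $m$ the conjugated operator therefore still has a bounded inverse. It follows that the block of $(A+\Pi H'\Pi)^{-1}$ from degree $n$ to degree $n'$ has norm at most
\begin{equation}\label{decay}
C\exp(-2|n-n'|/m^3).
\end{equation}

\emph{Step 2: the nonlinear equation.} Take $\rho=e^{1/m^3}$ and $\eta=1/M$ in Theorem \ref{T product}. Let $d$ be twice the sum of the degrees of $V_0$, $V$ and the $P_i$, and let $q=\lfloor\kappa M/d\rfloor$. On adapted tuples of degree at most $q$, with the norm $\|\cdot\|_\rho$, define
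\[
\Psi(y)=y-Z-\Pi\calG\big(y-\nabla V_g(y)\big),
\]
using the product $\star$. Let $\Psi^\circ$ be the same map with the product $\circ$ and with $g=g_0$. The derivative of $\Psi^\circ$ at $Y$ is $\Lambda=\calG(A+\Pi H'\Pi)$. It preserves $\mathbf l$, and
\[
\Lambda^{-1}=1+(A+\Pi H'\Pi)^{-1}\Pi(1-H').
\]
For fixed $\mathbf l$, the weights of degrees $n$ and $n'$ have ratio at most $(1+|n-n'|)\rho^{|n-n'|}$. So \eqref{decay} gives $\|\Lambda^{-1}\|\le Cm^6$.

The weight $\rho^n$ is bounded on degrees $O(m)$. Hence $\|Y\|_\rho\le C$, and smoothness of $X$ gives $\|\Psi^\circ(Y)\|_\rho\le Cm^{-14}$. By Theorem \ref{T product}, the second derivative of $\Psi^\circ$ is bounded by $C$ on the unit ball around $Y$. On that ball $\Psi-\Psi^\circ$ and its derivative are at most $C(L\eta^{1/4}+L\kappa+|g-g_0|)$, provided the latter is small. These constants $C$ do not depend on $m$.

Choose $m$ large, then $\kappa$ and $\delta$ small, then $M$ large. For all complex $|g-g_0|<\delta$ and $|\hbar|<1/M$, the map $y\mapsto y-\Lambda^{-1}\Psi(y)$ is a contraction of the ball of radius $m^{-7}$ around $Y$. Its fixed point $y$ is holomorphic in $(g,\hbar)$, and is real when $g$ and $\hbar$ are real. We put
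\[
\phi_M(g,\hbar)=\Phi(y)_\emptyset ,
\]
which is bounded by Theorem \ref{T product}.

The same argument applies in $\calF^s$, with $q=\infty$, the product $\circ$ and the weight $(1+n)\rho^n$. This proves (a).

\emph{Step 3: comparison with $\mu_g$.} Fix $\FF$, $N$ and a real $g<1$. Put $\widetilde X(t)=I(T_ty)$, so that $\phi_M=\E\Phi(\widetilde X(t))$. The element $b=(1-\Pi)\nabla V_g(y)$ has $\|b\|_\rho\le C$, and only degrees greater than $q$ occur in it. Theorem \ref{T product} gives
\[
\E\|I(b)\|^2=\sum_i(b_i^*\star b_i)_\emptyset\le C\|b\|_{\sqrt\rho}^2\le C\rho^{-q}.
\]
By \eqref{star}, the equation $\Psi(y)=0$ says that
\[
d\widetilde X=\sqrt2\,dB-\nabla V_g(\widetilde X)\,dt+I(T_tb)\,dt .
\]
Let $\widehat X$ solve this equation without its last term, starting from the invariant law $\mu_g$. Since $H_g\ge1-g$,
\[
\limsup_{t\to\infty}\big(\E\|\widehat X(t)-\widetilde X(t)\|^2\big)^{1/2}\le C\rho^{-q/2}/(1-g).
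\]
We also have $\E\|\widetilde X\|_\infty^d\le N\sum_i\E\tr(\widetilde X_i^*\widetilde X_i)^{d/2}\le CN$, again by Theorem \ref{T product}. With Lemma \ref{L moments} and the Cauchy--Schwarz inequality we obtain
\[
|\E_g\Phi-\phi_M(g,\hbar)|\le CN^C\rho^{-q/2}/(1-g).
\]
This proves (b) for $g\le1-\rho^{-q/4}$. The remaining values of $g$ follow from $|\partial_g\phi_M|\le C$ and
\[
|\partial_g\E_g\Phi|=\hbar^{-2}|\operatorname{Cov}_g(\Phi,\tr W)|\le CN^C .
\]

Finally, $|\phi_M(g_0,\hbar)-\E\Phi(I(Y))|\le Cm^{-7}$, and $m$ may be taken as large as we wish. Take $M=\lfloor N/2\rfloor$, use \eqref{limit}, and let $m\to\infty$. This proves (c).
\end{proof}

\subsection{Existence of planar solutions}
To iterate Proposition \ref{P newton} we need bounds $C_k$ that do not depend on $g$.

\begin{lemma}\label{L bounded}
There is $R=R(V)$ such that every planar solution satisfies $\|X\|_\infty\le R$.
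\end{lemma}

\begin{proof}
Consider real matrices of even size with law $\mu_g$. Let $Y$ be one of the Hermitian matrices $(X_i+X_i^*)/\sqrt2$ and $\sqrt{-1}(X_i-X_i^*)/\sqrt2$. Let $\Xi$ be the same combination of the $i$-th entry of $\nabla V_g$. Let $\nu$ be the spectral distribution of the corresponding element built from the planar solution. It has compact support, and it suffices to bound this support.

By Proposition \ref{P newton}(c), traces of polynomials converge in $L^2$ to their planar values. Integration by parts and \eqref{rules} give
\[
\E_g\tr(\Xi Y^k)=\sum_{i+j=k-1}\E_g\tr Y^i\tr Y^j+O(1/N).
\]
By polynomial approximation, for every $C^1$ function $f$ of polynomial growth,
\[
\tr(\Xi f(Y))\longrightarrow J(f):=\iint\frac{f(x)-f(x')}{x-x'}\,\nu(dx)\,\nu(dx')\quad\text{in }L^2 .
\]

By Theorem \ref{TB}, $Y$ has a density $e^{-U}$ with $U$ convex and invariant under orthogonal conjugation. The matrix $\E_g(\Xi\mid Y)$ is a positive multiple of $\nabla U(Y)$. Put $Y$ in diagonal form, or in $2\times2$ block form in the antisymmetric case. Invariance forces $\nabla U(Y)$ to have the same form. Monotonicity of $\nabla U$, applied to permutations of the eigenvalues (signed permutations in the antisymmetric case), shows that its eigenvalues are ordered like those of $Y$. So if $f,h\ge0$, with $f=0$ on $(-\infty,b]$ and $h=0$ on $[b,\infty)$, then
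\[
\E_g\big[\tr(\Xi f(Y))\tr h(Y)\big]\ge\E_g\big[\tr f(Y)\tr(\Xi h(Y))\big].
\]
In the limit, $J(f)\int h\,d\nu\ge J(h)\int f\,d\nu$.

By Lemma \ref{L moments} we can choose $b=b(V)$ with $\int|x|\,d\nu\le b/400$. Then $\nu(|x|>b/4)\le1/100$. Choose $h$ as above with $0\le h\le b$, $|h'|\le1$, and $h'=1$ on $[-b/4,b/4]$. Then $J(h)\ge1/2$, so $\int f\,d\nu\le2bJ(f)$. For $m_k=\int(x-b)_+^k\,d\nu$, with $m_0=1$, this gives
\[
m_k\le2b\sum_{i+j=k-1}m_im_j\qquad(k\ge2).
\]
The inequality also holds for $k=1$. Comparison with the Catalan numbers gives $m_k\le(8b)^k$. Thus $\nu$ is supported in $(-\infty,9b]$, and the same argument applies to $-Y$.
\end{proof}

\begin{lemma}\label{L smooth}
There are constants $C_k=C_k(V)$ such that every planar solution satisfies $\sum_n(1+n)^k\|X_n\|\le C_k$.
\end{lemma}

\begin{proof}
For $T\ge1$, let $P_T$ project on the Fock space of the letters supported in $[-T,0]$. We show that $X$ depends exponentially little on earlier letters, while its derivatives in the recent letters grow only polynomially in $T$.

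\emph{Step 1: the remote past.} Obtain $X'(t)$ from $X(t)$ by replacing the noise before time $-T$ by an auxiliary copy. Both processes solve \eqref{SDE} on $[-T,0]$. So $y=X-X'$ satisfies $\dot y=-K(t)y$, with
\[
K(t)=\int_0^1H_g\big(X'(t)+\alpha y(t)\big)\,d\alpha .
\]
By Lemma \ref{L bounded}, Lemma \ref{L coercive} applies to each path $X'+\alpha y$ on each unit interval. Then \eqref{contract} gives
\begin{equation}\label{remote}
\|X-P_TX\|\le\|X-X'\|\le Ce^{-cT}.
\end{equation}

\emph{Step 2: a norm for derivatives.} Adjoin auxiliary copies $\hh_1,\dots,\hh_k$ of $L^2([-T,0];\RR^{2s})$. Let $D_j$ replace one letter $f\in\hh$ by the $j$-th copy of $f1_{[-T,0]}$, summed over all positions. It generates a rotation of the letters, so it is a derivation on smooth elements without letters from $\hh_j$.

Fix $j$. Let $\calF'$ be the Fock space of all the other letters, and put $\mathcal E=\calF'\otimes\hh_j\otimes\calF'$. Choose an orthonormal basis $(e_\alpha)$ of $\hh_j$ with $\bar e_\alpha=e_{\bar\alpha}$. Consider finitely supported families $\zeta=(\zeta_\alpha)$ with $\zeta_{\bar\alpha}=\zeta_\alpha^*$, where each $\zeta_\alpha\in\mathcal E$ is a finite sum of simple tensors with smooth factors. The substitution $S_\zeta(ae_\alpha a')=a\zeta_\alpha a'$ is bounded on $\mathcal E$. It commutes with $*$, and with multiplication on either side by smooth elements of $\calF'$. Put
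\[
\nn{y}_j=\sup\Big\{\|S_\zeta y\|:\ \sum_\alpha\|\zeta_\alpha\|^2\le1\Big\}.
\]
Then $\nn{y^*}_j=\nn y_j$ and $\nn{aya'}_j\le\|a\|_\infty\nn y_j\|a'\|_\infty$. The flow of $\dot y=-H_g(X(t))y$ is a contraction that commutes with $S_\zeta$, so it does not increase $\nn\cdot_j$.

We claim that, for smooth $y\in\mathcal E$,
\begin{equation}\label{op}
\|y\|_\infty\le2\sqrt2\,\nn y_j .
\end{equation}
Fix a unit letter $e\in\hh_j$ orthogonal to $\bar e$. Let $z=\sum_\alpha z_\alpha$, where $z_\alpha=\sum u e_\alpha u'$ is a finite sum with smooth $u,u'\in\calF'$. Put $z'_\alpha=\sum u^*e\,u'^*$ and $\zeta_\alpha=z'_\alpha+(z'_{\bar\alpha})^*$. Then $\sum\|\zeta_\alpha\|^2=2\|z\|^2$. Since $\varphi$ is a trace,
\[
\langle yb,z\rangle=\langle S_\zeta y,eb^*\rangle\qquad\text{for smooth }b\in\calF' .
\]
Hence $\|yb\|\le\sqrt2\,\nn y_j\|b\|$. Now write the whole Fock space as $\calF'\otimes\bigoplus_i(\hh_j\otimes\calF')^{\otimes i}$. Multiplication by $y$ equals $\ell(y)+\ell(y^*)^*$, where $\ell(y)$ applies $b\mapsto yb$ to the first factor. This is the usual decomposition into creation and annihilation operators (compare \cite{BS}), and it proves \eqref{op}.

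\emph{Step 3: the recent past.} For nonempty $S\subset\{1,\dots,k\}$ put $y_S(t)=\prod_{j\in S}D_j\,X(t)$. Differentiating \eqref{SDE} gives
\[
y_S(t)=b_S(t)-\int_{-T}^t\big(H_g(X(u))y_S(u)+r_S(u)\big)\,du .
\]
If $S=\{j\}$, then $r_S=0$ and $b_S(t)$ is the $j$-th copy of $\sqrt2(B(t)-B(-T))$, so $\nn{b_S}_j\le C\sqrt T$. If $|S|\ge2$, then $b_S=0$, and $r_S$ is a sum of products of entries of $X$, entries of $y_{S'}$ with $S'\subsetneq S$, and their adjoints. For each $j\in S$, exactly one factor of each product has $j\in S'$.

Solve for $y_S-b_S$ by Duhamel's formula. Step 2 and induction on $|S|$ give $\nn{y_S(t)}_j\le CT^{\gamma}$ for all $j\in S$ and $t\in[-T,0]$, where $C$ and $\gamma$ depend only on $k$ and $V$. Different choices of positions for the $k$ replacements give orthogonal vectors, so
\[
n(n-1)\cdots(n-k+1)\,\|P_TX_n\|^2\le\|D_1\cdots D_kX\|^2\le CT^{2\gamma}.
\]
With \eqref{remote} this gives $\|X_n\|\le Ce^{-cT}+CT^\gamma n^{-k/2}$ for $n\ge2k$. Take $T=(\log n)^2$. Since $k$ is arbitrary, the lemma follows.
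\end{proof}

\begin{theorem}\label{T planar}
There is a planar solution at every $g\in[0,1]$, and Proposition \ref{P newton} holds with $\delta$ depending only on $V$.
\end{theorem}

\begin{proof}
At $g=0$ we can take $X=Z$. By Lemma \ref{L smooth}, $\delta$ does not depend on the solution. So finitely many applications of Proposition \ref{P newton}(a) cover $[0,1]$.
\end{proof}

\section{Duality between real and symplectic ensembles}\label{S5}

\subsection{Duality for convex potentials}
For polynomials $P_1,\dots,P_r$, define the normalized cumulants and the free energy by
\[
F_N^\FF(g)=\begin{cases}
\hbar^{2-2r}\cum_g(\tr P_1,\dots,\tr P_r)&\text{if }r\ge1,\\[2pt]
\hbar^2\log\big(\mathcal Z_N(g)/\mathcal Z_N(0)\big)&\text{if }r=0 .
\end{cases}
\]

\begin{theorem}\label{T main}
Let $V$ be a convex potential, let $r\ge0$, and let $P_1,\dots,P_r$ be polynomials. There are a constant $C$ and functions $a_k$, holomorphic on a common neighborhood of $[0,1]$ and bounded there by $C^{k+1}k!$, such that for all $g\in[0,1]$, $N\ge1$ and $K\ge0$,
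\begin{align*}
\Big|F_N^\RR(g)-\sum_{k<K}\frac{a_k(g)}{N^k}\Big|&\le\frac{C^{K+1}K!}{N^K},\\
\Big|F_N^\HH(g)-\sum_{k<K}\frac{a_k(g)}{(-2N)^k}\Big|&\le\frac{C^{K+1}K!}{(2N)^K}.
\end{align*}
The Taylor series of $a_k$ at $0$ is
\begin{equation}\label{maps}
a_k(g)=\sum_{j\ge0}\frac{(-g)^j}{j!}\,\calM_{2-k}(P_1,\dots,P_r,\underbrace{W,\dots,W}_{j}),
\end{equation}
with the term $j=0$ omitted when $r=0$.
\end{theorem}

Taking $K=\lfloor N/C\rfloor$ gives a form of the duality at finite $N$. There is a single polynomial $p_N$, of degree $O(N)$, with
\[
F^\RR_{2N}(g)=p_N\big(\tfrac1{2N}\big)+O(e^{-cN}),\qquad F^\HH_N(g)=p_N\big(-\tfrac1{2N}\big)+O(e^{-cN}).
\]

\begin{proof}[Proof of Theorem \ref{T main}]
Let $r\ge1$ and fix $g_0\in[0,1]$. A cumulant is a polynomial in moments. So, by Theorem \ref{T planar}, Proposition \ref{P newton}(b) holds with $\cum_g(\tr P_1,\dots,\tr P_r)$ in place of $\E_g\Phi$. Let $M$ run through the sequence $M_0,2M_0,4M_0,\dots$, where $M_0$ is large. Put $\psi_{M_0}=\phi_{M_0}$ and $\psi_M=\phi_M-\phi_{M/2}$ for $M>M_0$.

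We first show that
\begin{equation}\label{psi}
|\psi_M(g,\hbar)|\le Ce^{-cM}\quad\text{for complex }|g-g_0|\le\delta/2,\ |\hbar|\le1/(10M).
\end{equation}
For $g\in[0,1]$ this bound holds at the points $\hbar=1/N$ with $10M\le N\le11M$. We interpolate from these points, an idea taken from the polynomial method of \cite{CGH}. In the variable $z=M\hbar$, and for $k\le M$, use the nodes
\[
z_i=\frac M{10M+i\lfloor M/k\rfloor},\qquad1\le i\le k .
\]
They satisfy $|z_i-z_{i'}|\ge|i-i'|/(242k)$. On $|z|\le1/10$ the moduli of the Lagrange polynomials therefore sum to at most $(100k)^{k-1}/(k-1)!\le C^k$. Since $\psi_M$ is bounded on $|z|<1$, Hermite's formula bounds the interpolation error by $C(2/9)^k$. Taking $k$ to be a small multiple of $M$ proves \eqref{psi} for $g\in[0,1]$. The two-constants theorem in the disc $|g-g_0|<\delta$ extends it to complex $g$, with a smaller $c$.

Let $c_k(g)$ be the sum over $M$ of the coefficients of $\hbar^k$ in $\psi_M$. By Cauchy's estimate,
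\[
|c_k|\le C\sum_Me^{-cM}(10M)^k\le C^{k+1}k! .
\]
Given $\FF$ and a large $N$, choose $M'$ in the sequence with $40M'\le|\hbar|^{-1}<80M'$. The difference between the cumulant and $\sum_{k<K}c_k\hbar^k$ consists of three kinds of terms:
\begin{itemize}
\item the error of $\phi_{M'}$, which is at most $Ce^{-cM'}$;
\item the Taylor remainders of order $K$ of $\psi_M$, for $M\le M'$;
\item the Taylor polynomials of degree less than $K$ of $\psi_M$, for $M>M'$.
\end{itemize}
By \eqref{psi}, a term with index $M$ is at most $C(K+1)e^{-cM}(80M|\hbar|)^K$. Summing over $M$ gives
\begin{equation}\label{expansion}
\Big|\cum_g(\tr P_1,\dots,\tr P_r)-\sum_{k<K}c_k(g)\hbar^k\Big|\le C^{K+1}K!\,|\hbar|^K .
\end{equation}
Small $N$ are covered by enlarging $C$. Asymptotic coefficients are unique, so the functions $c_k$ obtained from different $g_0$ agree. Finitely many discs cover $[0,1]$.

It remains to identify the coefficients. We have
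\[
\partial_g\cum_g(\tr P_1,\dots,\tr P_r)=-\hbar^{-2}\cum_g(\tr P_1,\dots,\tr P_r,\tr W).
\]
Integrate in $g$ and insert \eqref{expansion} on both sides. This shows that $-c_k'$ is the coefficient of $\hbar^{k+2}$ for the cumulant with $W$ appended. Iterating and using \eqref{gauss}, we obtain
\[
c_k^{(j)}(0)=(-1)^j\calM_{2r-k}(P_1,\dots,P_r,W,\dots,W).
\]
A connected graph has $\chi\le2$, so by analyticity $c_k\equiv0$ for $k<2r-2$. The theorem follows with $a_k=c_{k+2r-2}$. For $r=0$, integrate the identity $\partial_gF_N^\FF=-\E_g\tr W$.
\end{proof}

\begin{remark}
The factor $k!$ cannot be replaced by $o(1)^kk!$. Take $s=r=1$ and $P_1=W=(x+x^*)^4/4$. Then $\calM_\chi$ counts M\"obius graphs with vertices of degree four. A connected graph with $j+1$ such vertices has $2-\chi\le j+2$. There are at least $(j!)^2$ of them: join the vertices by a path in $j!$ ways, using fixed half-edges, and pair the other $2j+4$ half-edges freely. By \eqref{maps}, the moduli of the coefficients of $g^j$ in $a_0,\dots,a_{j+2}$ sum to at least $j!$.

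Suppose that $\sup_{[0,1]}|a_k|=o(1)^kk!$. The two-constants theorem gives a bound of the same form on a fixed disc around $0$. By Cauchy's estimate the sum above would then be $o(1)^jj!$, a contradiction.
\end{remark}

\begin{remark}
Convexity cannot simply be omitted. For one matrix whose limiting spectrum has several components, the asymptotics contain terms that oscillate with $N$ \cite{BG2}, and there is in general no expansion in powers of $\hbar$.
\end{remark}

\subsection{The Wigner and Laguerre families}

\begin{example}
Let $U$ be a polynomial in $s$ self-adjoint variables. Suppose that, on real symmetric matrices of every size, $\tr U$ is convex and $e^{-\tr U}$ is integrable. Apply Theorem \ref{T main} to
\[
V=U\Big(\frac{x_1+x_1^*}{\sqrt2},\dots,\frac{x_s+x_s^*}{\sqrt2}\Big)+\frac18\sum_i(x_i-x_i^*)^*(x_i-x_i^*).
\]
The antisymmetric parts decouple. We obtain the duality between the real symmetric and the quaternionic self-adjoint models with density proportional to $\exp(-\hbar^{-2}\tr U)$. The choice $U=\frac14\sum z_i^2$ is the GOE/GSE duality of \cite{BP}. The choice $U=z_1^4+z_2^6+t(z_1+z_2)^4$ is allowed for every $t\ge0$, although its Hessian vanishes at the origin.
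\end{example}

\begin{example}
Let $Y_i$ be matrices of size $p_iN\times p_0N$, with fixed positive integers $p_i$, and put $\mathbf W_i=Y_i^*Y_i$. Let $U$ be a polynomial such that, for real matrices and every $N$, $\tr U(\mathbf W_1,\mathbf W_2,\dots)$ is a convex function of the $Y_i$ with integrable exponential. Cut each $Y_i$ into $N\times N$ blocks. Traces of polynomials in the $\mathbf W_i$ become traces of polynomials in the blocks, so Theorem \ref{T main} applies. Thus the interacting real and quaternionic Laguerre ensembles are dual when all dimensions are multiplied by $-2$. For $U=\frac12\sum\mathbf W_i$ this is the Wishart duality of \cite{HSS,BP}.
\end{example}

\end{document}
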